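# Classical Instabilities of Kerr–Newman Solutions and Rotating Magnetically Charged Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a spontaneously broken $SU(2)$ gauge theory, the equation for the massive charged vector field is shown to separate on every Kerr–Newman background. Two consequences are proved. First, the instability of small magnetic Reissner–Nordström black holes persists at all spins, up to and including extremality. For magnetic charge $n/e$ and vector mass $\mu$, an axisymmetric growing mode exists if $\mu r_+\le\sqrt n-1/\sqrt2$, and none exists if $\mu r_+\ge\sqrt{n+4}$. Second, once nonaxisymmetric modes are included, every rotating Kerr–Newman black hole is unstable, whatever its size and charges.

---

A magnetically charged black hole remains a solution when electromagnetism is embedded in a spontaneously broken gauge theory, but it need not remain stable. Lee, Nair and Weinberg [1] showed that the Reissner–Nordström solution with charge $n/e$ is unstable to growth of the charged vector field, of mass $\mu$, if its horizon radius obeys $\mu r_+<c\sqrt n$, with $c>0.32$. It is stable if $\mu r_+>\sqrt n$. Ridgway and Weinberg [2] obtained a necessary and sufficient criterion and evaluated it numerically, and the effect has since been studied in the electroweak theory [3].

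All of this work concerns holes that do not rotate. For rotating subextremal holes, the Einstein–Maxwell perturbations have recently been shown to be mode stable [4], and there are results for charged scalar fields [5] and neutral vector fields [6]. To our knowledge the charged vector field has not been treated. In this letter we separate its field equation exactly. We then extend the instability of Ref. [1] to arbitrary spin, and prove that no rotating Kerr–Newman black hole in this theory is linearly stable.

We use signature $(-+++)$, set $G=1$, and write $x=\cos\theta$, $s=1-x^2$, $w=r^2+a^2$ and $\Sigma=r^2+a^2x^2$. The Kerr–Newman metric is

$$ds^2=-\frac{\Delta}{\Sigma}\alpha^2+\frac{s}{\Sigma}\beta^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dx^2}{s}\Big),\qquad \alpha=dt-as\,d\phi,\quad \beta=w\,d\phi-a\,dt. \tag{1}$$

For electric charge $q/e$ and magnetic charge $n/e$, the function $\Delta$ and the electromagnetic potential (multiplied by $e$) are

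$$\Delta=r^2-2Mr+a^2+\frac{4\pi(q^2+n^2)}{e^2}=(r-r_+)(r-r_-),\qquad {\cal A}=-\frac{qr\,\alpha+nx\,\beta}{\Sigma}. \tag{2}$$

We take $a>0$ and allow $r_-=r_+$. The vectors $U=w\partial_t+a\partial_\phi$ and $V=\partial_\phi+as\,\partial_t$ form an orthogonal frame with $\partial_r$ and $\partial_x$. Their squared norms are $-\Delta\Sigma$ and $s\Sigma$, and $\Sigma\,\partial_t=U-aV$.

As in Ref. [1], consider an $SU(2)$ theory with coupling $e$, broken to $U(1)$ by a triplet Higgs field with vacuum value $v$. Equations (1) and (2), with $n$ an integer and the Higgs field in its vacuum, solve this theory [7]. In unitary gauge the only charged fluctuation is a complex vector $W_a$ of mass $\mu=ev$. By $U(1)$ invariance it decouples from the others at linear order. With $D=\nabla-i{\cal A}$, ${\cal F}=d{\cal A}$ and $W_{ab}=D_aW_b-D_bW_a$, its Lagrangian and field equation are

$${\cal L}=-\tfrac12\bar W_{ab}W^{ab}-\mu^2\bar W_aW^a-i{\cal F}^{ab}\bar W_aW_b, \tag{3}$$

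$$D^aW_{ab}+i{\cal F}_{ab}W^a=\mu^2W_b. \tag{4}$$

By a *growing mode* we mean a nonzero solution proportional to $e^{-i\omega t+im\phi}$, with ${\rm Im}\,\omega>0$, that decays exponentially as $r\to\infty$. It must also be smooth on the axis and up to the future horizon, in regular coordinates and gauges.

We first separate Eq. (4). Its left side equals $LW-D(D\cdot W)$, where

$$(LW)_a=D^2W_a-R_{ab}W^b-2i{\cal F}_{ab}W^b. \tag{5}$$

It therefore suffices to solve $LW=\mu^2W$ together with $D\cdot W=0$. Since $\nabla^a{\cal F}_{ab}=0$, the left side of Eq. (4) vanishes on gradients, so $L(DZ)=D(D^2Z)$ for any charged scalar $Z$. This step requires the Yang–Mills value of the magnetic moment.

The metric has a principal tensor [8],

$$h=r\,\alpha\wedge dr+ax\,\beta\wedge dx,\qquad \nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad \xi=\partial_t. \tag{6}$$

The field ${\cal F}$ is also a combination of $\alpha\wedge dr$ and $\beta\wedge dx$. As a matrix, $h$ therefore commutes with ${\cal F}$, and by Einstein's equations with the Ricci tensor. Writing $(hW)_a=h_{ab}W^b$, we find from Eq. (6) and Killing's equation that

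$$L(hW)=h\,LW+2D(\xi\cdot W)-2\xi\,D\cdot W. \tag{7}$$

We now adopt the gauge-covariant version of the ansatz introduced for neutral fields by Lunin and by Frolov, Krtouš, Kubizňák and Santos [6],

$$(\nu+ih)W=DZ, \tag{8}$$

with $\nu\ne0$ a constant. Applying $L-\mu^2$ gives

$$(\nu+ih)(L-\mu^2)W=D\big(D^2Z-2i\xi\cdot W-\mu^2Z\big)+2i\xi\,D\cdot W. \tag{9}$$

Where $\nu+ih$ is invertible, Eq. (4) thus follows from two scalar equations.

For $Z\propto e^{-i\omega t+im\phi}$ we have $D_UZ=-iKZ$ and $D_VZ=iPZ$, with

$$K=\omega w-am-qr,\qquad P=m+nx-a\omega s. \tag{10}$$

Let $\rho=\nu^2+r^2$ and $\sigma=\nu^2-a^2x^2$, so that $\det(\nu+ih)=\rho\sigma$. The solution of Eq. (8) is

$$\begin{aligned}
W_r&=\frac{\nu\,\partial_rZ-rKZ/\Delta}{\rho},& W_U&=-i\,\frac{r\Delta\,\partial_rZ+\nu KZ}{\rho},\\
W_x&=\frac{\nu\,\partial_xZ-axPZ/s}{\sigma},& W_V&=i\,\frac{\nu PZ-axs\,\partial_xZ}{\sigma}.
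\end{aligned} \tag{11}$$

For a constant $\lambda$, define

$$\begin{aligned}
{\cal R}&=\rho\,\partial_r\frac{\Delta}{\rho}\partial_r+\frac{K^2}{\Delta}-\frac{2\nu K}{\rho}-\mu^2r^2-\lambda,\\
{\cal S}&=\sigma\,\partial_x\frac{s}{\sigma}\partial_x-\frac{P^2}{s}-\frac{2a\nu P}{\sigma}-\mu^2a^2x^2+\lambda.
\end{aligned} \tag{12}$$

The divergence is given by $\Sigma D\cdot W=\partial_r(\Delta W_r)+iKW_U/\Delta+\partial_x(sW_x)+iPW_V/s$. Substituting Eq. (11), we obtain

$$\Sigma\big(D^2Z-2i\xi\cdot W-\mu^2Z\big)=({\cal R}+{\cal S})Z, \tag{13}$$

$$\Sigma D\cdot W=\Big[\frac{\nu{\cal R}}{\rho}+\frac{\nu{\cal S}}{\sigma}+\frac{K-rK'+\nu(\mu^2r^2+\lambda)}{\rho}+\frac{a(P-xP')+\nu(\mu^2a^2x^2-\lambda)}{\sigma}\Big]Z. \tag{14}$$

Both charges drop out of $K-rK'$ and $P-xP'$. If we choose

$$\lambda=\mu^2\nu^2-\omega\nu+\frac{a(m-a\omega)}{\nu}, \tag{15}$$

the last two fractions in Eq. (14) equal $\pm(\mu^2\nu-\omega)$ and cancel. *Hence $Z=e^{-i\omega t+im\phi}R(r)S(x)$ gives an exact solution of Eq. (4) whenever ${\cal R}R=0$ and ${\cal S}S=0$.*

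The scalar $Z$ is regular on the axis if $S$ is $(1\mp x)^{|m\pm n|/2}$ times an analytic function near $x=\pm1$. Passing to the ingoing coordinates $t+\int w\,dr/\Delta$ and $\phi+\int a\,dr/\Delta$, and gauging away the singular $dr$ term in ${\cal A}$, shows that it is regular on the future horizon if

$$R=\exp\Big(-i\int\frac{K}{\Delta}\,dr\Big)\times(\text{a function smooth at }r_+). \tag{16}$$

The tensor $h$ is smooth in both places. If $\rho\sigma\neq0$ for $r\ge r_+$, then $W$ is smooth as well. It is nonzero because $D_UZ\ne0$.

We now consider axisymmetric perturbations of a purely magnetic hole, so that $m=q=0$ and $n\ge1$. Define $\Lambda>n$ by

$$\Lambda(\Lambda+1)=n(n+1)+\mu^2a^2. \tag{17}$$

*There is an axisymmetric growing mode, with purely imaginary frequency, whenever*

$$\int_{r_+}^\infty dr\Big[\frac{\Delta}{r^2}R'^2+\Big(\mu^2-\frac{\Lambda}{r^2}\Big)R^2\Big]<0 \tag{18}$$

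*for some real $R$, smooth on $[r_+,\infty)$, with $R$ and $R'$ square integrable.* At $a=0$ this is the exact criterion of Ref. [2]. Since $\Lambda>n$, rotation at fixed $r_\pm$ can only enlarge the unstable range.

To prove this, put

$$\nu=ia\kappa,\qquad \omega=i\ell\kappa/a,\qquad p=\ell\kappa^2,\qquad \tau=x^2+\kappa^2, \tag{19}$$

with $\kappa>0$. We use $\ell\ge\frac13$ and $0<p\le\frac17$ as parameters. Then $\kappa^2\le\frac37$, and $\rho\sigma\ne0$ because $r_+\ge a$. We must find a pair $(\ell,p)$ for which both separated equations have regular solutions.

The angular operator is not self-adjoint. It takes the form $-{\cal S}/\tau=H-i\Gamma$, where

$$H=-\partial_x\frac s\tau\partial_x+\mu^2a^2+\frac{n^2x^2/s+\ell-p-\ell ps}{\tau}-\frac{2ps}{\tau^2},\qquad \Gamma=2n\kappa xY,\qquad Y=\frac\ell\tau+\frac1{\tau^2}. \tag{20}$$

An integration by parts brings the quadratic form of $H$ to

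$$H[S]=\int_{-1}^1dx\Big[\frac s\tau(S'+\ell xS)^2+\Big(\frac{n^2x^2}{s\tau}+\mu^2a^2-\ell-\ell^2s\Big)S^2\Big]. \tag{21}$$

Its domain is defined by $\int(sS'^2+S^2/s)\,dx<\infty$. This domain is compactly embedded in $L^2$ and selects the regular behavior at $x=\pm1$.

On odd functions $H$ is positive. Indeed, expanding $\int(s/\tau)(S'-S/x)^2dx\ge0$ gives

$$\int\frac s\tau S'^2\,dx\ge\int\Big(\frac2\tau+\frac{2s}{\tau^2}\Big)S^2\,dx .$$

Since $s+\tau\ge1$, the odd restriction of Eq. (20) obeys $H_o\ge(1-p)Y$. Now write $S=S_e+iS_o$, with $S_e$ even and $S_o$ odd. The angular equation becomes

$$S_o=H_o^{-1}\Gamma S_e,\qquad \big(H+\Gamma H_o^{-1}\Gamma\big)S_e=0. \tag{22}$$

The last operator is self-adjoint, and

$$0\le\Gamma H_o^{-1}\Gamma\le\frac{4n^2\kappa^2x^2Y}{1-p}\le\frac{4n^2(p+\frac14)}{1-p}<2n^2. \tag{23}$$

Let $E_1(\ell,p)$ be its lowest eigenvalue on even functions. It is continuous, and we need its sign in three regions.

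(i) At $\ell=\frac13$, $E_1>0$. To see this, use $\tau\le\frac{10}7$ in Eq. (21), together with $\int s(S'+\ell xS)^2\ge\int(sS'^2-\ell S^2)$ and $\int(sS'^2+x^2S^2/s)\ge-2\int xSS'=\int S^2$. These give $E_1\ge\frac7{10}\cdot\frac23-\frac49=\frac1{45}$.

(ii) For some $\ell_2>\Lambda$, $E_1(\ell_2,p)<0$ for all $p$. Take $S=\chi(x)e^{-\ell x^2/2}$, where $\chi$ is an even cutoff equal to 1 for $|x|\le\frac12$ and to 0 for $|x|\ge\frac34$. Equations (21) and (23) give $E_1\le{\rm const}-\ell$, with a constant independent of $\ell$ and $p$.

(iii) For any $\ell_*\in(\frac13,\Lambda)$, $E_1>0$ throughout $\frac13\le\ell\le\ell_*$ once $p$ is small enough. Otherwise there would be normalized functions with $H[S]\le0$ along a sequence on which $\kappa\to0$ and $\ell$ converges. They are bounded in the form domain, so a subsequence converges weakly there, and strongly in $L^2$, to a normalized $S$. The form (21) increases as $\kappa$ decreases. By lower semicontinuity, $H[S]\le0$ at the limiting $\ell$ for every $\kappa>0$, and by monotone convergence also for $\kappa=0$. But at $\kappa=0$, completing the square gives

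$$H[S]=\int_{-1}^1dx\Big\{s\Big(\frac{S'}x+\ell S+\frac{nx^2S}{s}\Big)^2+\big[\Lambda(\Lambda+1)-\ell(\ell+1)+(\ell-n)^2x^2\big]S^2\Big\}, \tag{24}$$

which is positive for $\ell<\Lambda$.

The radial operator is real:

$$-\frac{\cal R}{\rho}=-\partial_r\frac\Delta\rho\partial_r+\mu^2+\frac1\rho\Big[\frac{\ell pw^2}{a^2\Delta}-\frac{2pw}{\rho}+p-\ell\Big],\qquad \rho=r^2-a^2\kappa^2. \tag{25}$$

Its form domain, given by $\int(\Delta R'^2/r^2+r^2R^2/\Delta)\,dr<\infty$, does not depend on $(\ell,p)$. The bottom of its spectrum, $E_2(\ell,p)$, is therefore continuous. The potential tends to $+\infty$ at the horizon and to a limit above $\mu^2$ at infinity, so the spectrum below $\mu^2$ is discrete. If $E_2=0$, there is a solution in the form domain. It decays exponentially at infinity, and of the two horizon behaviors $\exp(\mp i\int K\,dr/\Delta)$ it has the one in Eq. (16).

At $p=\frac17$ we have $E_2>0$. To check this, let $z=w/[a(r-a)]$, which is at least 4. From $r_+r_-\ge a^2$ we get $\Delta\le(r-a)^2$, and also $\rho\ge2a(r-a)$. The bracket in Eq. (25) is then at least

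$$\ell\Big(\frac{z^2}7-1\Big)-\frac{z-1}7\ \ge\ \frac{(z-4)(z+1)}{21}\ \ge\ 0. \tag{26}$$

Now suppose that Eq. (18) holds. Because $\Delta(r_+)=0$, a logarithmic cutoff near the horizon costs arbitrarily little, and we may take $R$ to have compact support in $(r_+,\infty)$. The inequality survives if $\Lambda$ is replaced by a slightly smaller $\ell_*$. As $p\to0$, the expectation value of the operator (25) in this $R$ tends, uniformly for $\ell_*\le\ell\le\ell_2$, to the integral (18) with $\ell$ in place of $\Lambda$. For a small enough $p_0$ we thus have $E_2(\ell,p_0)<0$ for $\ell_*\le\ell\le\ell_2$, while $E_1(\ell,p_0)>0$ for $\ell\le\ell_*$ by (iii).

On the rectangle $\frac13\le\ell\le\ell_2$, $p_0\le p\le\frac17$, define $\tilde E_2=E_2-C(\frac17-p)\max(E_1,0)$. For large $C$ it is negative on the edge $p=p_0$ and positive on the opposite edge. By (i) and (ii), $E_1$ has opposite signs on the other two edges. The Poincaré–Miranda theorem [9] states that two continuous functions with these properties have a common zero. At that point $E_1=E_2=0$, and Eq. (11) gives the growing mode.

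For an explicit condition, insert $R=r^{-j}$ with $j>\frac12$ in Eq. (18) and use $\Delta/r^2\le1-r_+/r$. The hole is unstable if

$$\mu^2r_+^2<\frac{2j-1}{2j+1}\Big(\Lambda-\frac{j^2}{2j+2}\Big). \tag{27}$$

The choices $j=\frac32$ and $j=\sqrt{2n}$ show that, *at any spin, an axisymmetric growing mode exists if*

$$\mu r_+\le\max\big(0.52\sqrt n,\ \sqrt n-1/\sqrt2\,\big). \tag{28}$$

Conversely, *Eq. (4) has no axisymmetric growing mode, separated or not, if*

$$\mu^2r_+^2\ge n+4a^2/r_+^2. \tag{29}$$

For the proof, consider the canonical energy ${\cal E}$ of Eq. (3) on a surface of constant $t$. A growing mode vanishes like $\exp({\rm Im}\,\omega\int w\,dr/\Delta)$ at the horizon end of this surface, so ${\cal E}$ is finite and there are no boundary terms. Being both conserved and proportional to $e^{2\,{\rm Im}\,\omega\,t}$, it must vanish.

Because the surface is spacelike, the integral of ${\cal L}$ over it is a convex function of $\partial_tW_i$ and $W_t$ at fixed spatial components $W_i$. Its variation with respect to $W_t$ vanishes by Gauss's law. A convex function lies above its tangent plane, so ${\cal E}\ge-\int\sqrt{-g}\,{\cal L}(\tilde W)\,d^3x$ for any time-independent $\tilde W$ with the same $W_i$.

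Choose $\tilde W_t$ so that $\tilde W_U=0$. Since ${\cal A}(U)=0$ and $\tilde W$ is independent of $t$ and $\phi$, the only electric component of its field strength is

$$\tilde W_{Ur}=2r\tilde W_t=-2ra\tilde W_V/\Sigma .$$

This contributes at least $-4a^2|\tilde W|^2/r^4$ to $-{\cal L}$, where $|\tilde W|$ is the norm of the spacelike vector $\tilde W$. The last term of Eq. (3) involves only the orthonormal magnetic field, of magnitude $n|r^2-a^2x^2|/\Sigma^2\le n/r^2$. Hence

$$0={\cal E}\ge\int d^3x\sqrt{-g}\,\Big(\mu^2-\frac n{r^2}-\frac{4a^2}{r^4}\Big)|\tilde W|^2. \tag{30}$$

Under condition (29) this forces $W_i=0$. The divergence of Eq. (4) is $D\cdot W=0$, which for nonreal $\omega$ then gives $W_t=0$. Since $a\le r_+$, Eqs. (28) and (29) place the onset of axisymmetric instability at $\mu r_+=\sqrt n+O(1)$, uniformly in the spin.

We now turn to $m\ne0$, and allow any $q$ and $n$. Here one expects superradiant growth of bound states [10]. For a scalar field on subextremal Kerr this was proved, for an open set of masses, by Shlapentokh-Rothman [11]. For Eq. (4) it can be proved with no restriction on the mass. Replacing $W$ by $\bar W$ reverses $q$ and $n$, so we may assume that $b_0\equiv\mu(M\mu-q)>0$. *For every integer $m$ with*

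$$am+qr_+>\mu(r_+^2+a^2) \tag{31}$$

*there are infinitely many growing modes. They are labeled by the large integers $N$ and have frequencies*

$$\omega_N=\mu-\frac{b_0^2}{2\mu(N+\delta)^2}+o(N^{-3}),\qquad {\rm Im}\,\delta>0. \tag{32}$$

Since $a>0$, condition (31) holds for all large $m$. The constant $\delta$ is a complex quantum defect. We locate it by continuing in complex $r$, in the spirit of monodromy methods for quasinormal modes [12].

We begin with the angular equation. For real $\omega$ and real $\nu>a$, the operator $-\nu{\cal S}/\sigma$ has the quadratic form

$$\int_{-1}^1dx\Big[\sum_\pm\frac{(sS'\mp PS)^2}{2s(\nu\mp ax)}+(\omega-\mu^2\nu)S^2\Big]. \tag{33}$$

With regular boundary conditions its eigenvalues are simple and tend to $+\infty$. The form domain does not depend on $(\nu,\omega)$, so each eigenvalue is holomorphic near real values of these parameters [13]. By Eq. (33), its $\nu$-derivative is at most $-\mu^2$. Choose an eigenvalue that is positive at $\nu=2a$, $\omega=\mu$. It then has a simple zero at some $\nu_0>2a$. The implicit function theorem gives a holomorphic $\nu(\omega)$, with $\nu(\mu)=\nu_0$, for which ${\cal S}S=0$ has a regular solution. For $\omega$ near $\mu$ we have $\rho\sigma\ne0$.

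In terms of $\Pi=(\nu\Delta R'-rKR)/\rho$, the radial equation reads

$$\nu\Delta R'=rKR+\rho\,\Pi,\qquad \nu\Delta\Pi'=\big[\nu(\mu^2\nu-\omega)\Delta-K^2\big]R-rK\Pi. \tag{34}$$

Its solutions can therefore be singular only at $r_\pm$ and at infinity. We will use a standard fact about irregular singular points of rank one [14]. A recessive solution depends holomorphically on the parameters, and keeps its asymptotic expansion at all angles less than $3\pi/2$ from the direction of fastest decay.

Condition (31) says that $K(r_+)<0$ at $\omega=\mu$. Let $R_{\rm in}$ be the solution (16), with the smooth factor equal to 1 at $r_+$. If $r_-<r_+$ it is a Frobenius solution. If $r_-=r_+$ we take the solution that is recessive as $r\to r_+$ from the positive imaginary direction, whose expansion holds for $0\le\arg(r-r_+)\le\pi$. In both cases $R_{\rm in}$ is holomorphic in $\omega$ near $\mu$.

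At large $|r|$, the function $y=(\Delta/\rho)^{1/2}R$ obeys

$$y''=\Big[k^2-\frac{2b}r+O(r^{-2})\Big]y,\qquad k^2=\mu^2-\omega^2,\qquad b=M(2\omega^2-\mu^2)-q\omega. \tag{35}$$

We use $\eta=b/k$ as the parameter, so that $\omega=\mu-b_0^2/(2\mu\eta^2)+O(\eta^{-4})$. We take $\eta=N+\zeta$ with $\zeta$ bounded and $N$ large. Then $k$ is small and nearly real and positive.

On a fixed half-line $r\le-r_0$ of the *negative* real axis, the bracket in Eq. (35) has positive real part, including at $k=0$. Thus $|y|^2$ is convex there. It follows that there is just one bounded solution with $y(-r_0)=1$, namely the recessive one, and that it obeys $|y|\le1$. This bound and uniqueness imply, by the Arzelà–Ascoli theorem, that it converges together with its derivative as $k\to0$.

Call the corresponding radial function $X$. Let $X_+$ and $X_-$ be its continuations to $r>r_+$ through the upper and lower half-planes. These too converge as $k\to0$. For $k\ne0$, the asymptotic form $y\propto e^{kr}(-r)^{-\eta}$ persists up to the positive axis, where it becomes $e^{\pm i\pi\eta}e^{kr}r^{-\eta}$. The growing exponential therefore cancels in

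$$X_+-e^{2\pi i\eta}X_- , \tag{36}$$

and this combination decays as $r\to+\infty$.

At $k=0$ the radial equation is real, and

$$J[R]=\frac\Delta\rho\,{\rm Im}(\bar RR') \tag{37}$$

is constant on each real interval on which $\Delta\neq0$. The function $X$ is real for $r<r_-$, so $X_-=\bar X_+$ for $r>r_+$. In the variable $\sqrt{-r}$, infinity is again a singular point of rank one, and $y\propto(-r)^{1/4}e^{-\sqrt{-8b_0r}}$. For $X_+$ this continues to $r^{1/4}e^{i\sqrt{8b_0r}}$. Hence $J[X_+]>0$ for $r>r_+$, and $X_\pm$ are independent for all small $k$. We may write

$$R_{\rm in}=C_+X_++C_-X_-, \tag{38}$$

with coefficients that tend to limits $C_\pm^0$ as $k\to0$.

At $k=0$, Eq. (16) shows that $J[R_{\rm in}]$ has the sign of $-K(r_+)$, and so is positive. Since $J[R_{\rm in}]=(|C^0_+|^2-|C^0_-|^2)J[X_+]$, we find $|C^0_+|>|C^0_-|$.

We must also show that $C_-^0\ne0$. If it vanished, $R_{\rm in}$ would be a multiple of $X_+$ throughout the upper half-plane. Continuing Eq. (16) above $r_+$ shows that $J[R_{\rm in}]$ is also positive just to the left of $r_+$. In the extremal case this is already a contradiction, because $X_+=X$ is real there.

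In the nonextremal case, suppose first that $K(r_-)\ne0$. The exponents at $r_-$ are $\pm i\epsilon$ with $\epsilon>0$, and $X=(r_--r)^{i\epsilon}u(r)+{\rm c.c.}$ with $u$ analytic. Passing above $r_-$ replaces $r_--r$ by $e^{-i\pi}(r-r_-)$, which multiplies the two terms by $e^{\pm\pi\epsilon}$. Between the horizons, therefore,

$$J[X_+]=-2\epsilon\sinh(2\pi\epsilon)\,|u(r_-)|^2\,\frac{r_+-r_-}{\rho(r_-)}\le0. \tag{39}$$

If instead $K(r_-)=0$, then $X=u_1+u_2\ln(r_--r)$ with $u_1,u_2$ real and analytic. The same continuation gives $J[X_+]=-\pi u_2(r_-)^2(r_+-r_-)/\rho(r_-)\le0$. Either result contradicts $J[R_{\rm in}]>0$.

Thus $0<|C_-^0/C_+^0|<1$, and we can write $-C_-^0/C_+^0=e^{2\pi i\delta}$ with ${\rm Im}\,\delta>0$. By Eqs. (36) and (38), $R_{\rm in}$ decays at infinity when

$$C_-+e^{2\pi i\zeta}C_+=0. \tag{40}$$

The left side is holomorphic in $\zeta$. As $N\to\infty$ it converges, uniformly on compact sets, to $C_+^0(e^{2\pi i\zeta}-e^{2\pi i\delta})$. By Hurwitz's theorem it has zeros $\zeta_N\to\delta$. This proves Eq. (32), with growth rates ${\rm Im}\,\omega_N\sim b_0^2\,{\rm Im}\,\delta/(\mu N^3)>0$.

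These results bear on the evolution proposed in Ref. [1], in which an evaporating magnetic hole develops a charged vector condensate and may finally leave a monopole behind. By Eq. (28), the hole need not lose its angular momentum before the condensate starts to grow. For large $n$, the axisymmetric mode appears at the same value of $r_+$, to leading order, as it does without rotation. Ref. [1] also noted that a large enough magnetic charge makes a hole classically stable. By Eq. (32), this is strictly true only at zero spin, although for $\mu r_+\gg\sqrt n$ we expect the growth to be extremely slow.

Only Eq. (4) has been used, so the conclusions hold in any theory whose charged vector fields obey it, including the electroweak theory with integer $n$. Two questions remain open. We have not located the exact axisymmetric threshold of a rotating hole within the window left by Eqs. (18) and (29), and a linear analysis cannot determine the state to which either instability leads.

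Thus the classical instability of magnetic black holes does not depend on spherical symmetry. It is present at every spin when the horizon is small, and the only Kerr–Newman black holes that can be linearly stable in the broken gauge theory are those that do not rotate.
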